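\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\def\ev{\mathrm{ev}}
\def\odd{\mathrm{odd}}

\title[Weyl laws for dielectric cavities]%
{Weyl laws for star-shaped and\\ nontrapping dielectric cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth penetrable obstacle in $\mathbb R^d$, without a Brewster angle,
which is either strictly star-shaped or nontrapping with a large refractive index.
We show that its resonances near the real axis form an isolated band
and obey a Weyl law with remainder $\mathcal O(r^{d-1})$.
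We also find the second term of the counting function, averaged over windows whose
length tends to infinity arbitrarily slowly.
In the plane this proves the perimeter formula predicted by Bogomolny--Dubertrand--Schmit.
The earlier Weyl law of Cardoso--Popov--Vodev requires strict convexity
and has a remainder larger than the second term.
\end{abstract}

\maketitle

\addtocounter{section}{1}

Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary $\Gamma$ and outer unit
normal $\nu$, filled with a dielectric of refractive index $n>1$. The \emph{resonances} of this cavity
are the complex numbers $\lambda$ for which
\[
\Delta u+\lambda^2\big(1+(n^2-1)1_\Omega\big)u=0
\]
has a nonzero outgoing solution. Let $N(r)$ be the number of resonances, with multiplicity,
in $\{1\le\Real\lambda\le r,\ \Imag\lambda>-A_0\}$, and let
$\mathrm E(m)=\int_0^{\pi/2}(1-m\sin^2\phi)^{1/2}d\phi$.

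\begin{theo}\label{t:plane}
Suppose that $x\cdot\nu>0$ on $\Gamma$ and that $A_0$ is large enough. Then
$N(r)=n^2|\Omega|r^2/(4\pi)+\mathcal O(r)$. Moreover, if $L=L(r)\le r$ tends to infinity with $r$, then
\begin{equation}\label{e:bds}
\frac1L\int_r^{r+L}\Big(N(t)-\frac{n^2|\Omega|}{4\pi}t^2-\tilde r(n)\frac{|\Gamma|}{4\pi}t\Big)dt=o(r),
\qquad
\tilde r(n)=\frac{4n}\pi\mathrm E\Big(\frac{n^2-1}{n^2}\Big)-n.
\end{equation}
\end{theo}

The coefficient $\tilde r(n)$ was predicted by Bogomolny--Dubertrand--Schmit~\cite{bds}, who derived it
formally from the Krein formula for the smoothed counting function of a convex cavity.
See~\cite{b2} for numerical tests and~\cite{cw} for a survey of the physics.
Since $\tilde r(n)>0$, the remainder $\mathcal O(r)$ is optimal.

Theorem~\ref{t:plane} is a special case of Theorem~\ref{t:main} below.
The difficulty caused by a nonconvex boundary is that rays which leave the cavity can hit it again.
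In the lower half-plane their contribution grows exponentially with $|\Imag\lambda|$, so the exterior
can no longer be modeled by a pseudodifferential boundary condition.
We show that after conjugation by the exponential of an escape function
this contribution becomes small. The argument treats all glancing rays at once
and uses no parametrix for them.

For the general statement, let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded open set with smooth boundary
$\Gamma$ and connected complement. Put $O_-=\Omega$, $O_+=\mathbb R^d\setminus\overline\Omega$,
$n_-=n$ and $n_+=1$. Given $n,\kappa>0$, consider the transmission problem
\begin{equation}\label{e:transmission}
(\Delta+n_\pm^2\lambda^2)u_\pm=0\ \text{ in }O_\pm,\qquad
u_-=u_+,\quad \kappa\,\partial_\nu u_-=\partial_\nu u_+\ \text{ on }\Gamma.
\end{equation}
It is the equation $Pu=\lambda^2u$ for the self-adjoint operator $P$ defined by the form
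$\kappa\int_{O_-}|\nabla u|^2+\int_{O_+}|\nabla u|^2$ on $L^2(\mathbb R^d)$ with squared norm
$\kappa n^2\int_{O_-}|u|^2+\int_{O_+}|u|^2$. The resolvent
$(P-\lambda^2)^{-1}:L^2_{\mathrm{comp}}\to L^2_{\mathrm{loc}}$ continues meromorphically
from the first quadrant to $\{\Real\lambda>0\}$. Its poles are the resonances, and they have multiplicities
\[
m(\lambda)=\rank\oint_\lambda(P-z^2)^{-1}\,2z\,dz;
\]
see~\cite{sz91,sj97} and~\cite[Chapter~4]{dz}.
A ray in $\Omega$ with squared tangential momentum $t$ is reflected with the Fresnel coefficient
\[
\mathcal F(t)=\frac{\kappa\sqrt{n^2-t}-\sqrt{1-t}}{\kappa\sqrt{n^2-t}+\sqrt{1-t}},\qquad 0\le t\le\min(1,n^2).
\]
We assume that the numerator never vanishes, so that there is no Brewster angle. Equivalently,
\begin{equation}\label{e:brewster}
(n-1)(\kappa n-1)>0.
\end{equation}
For $\kappa=1$ this holds for every $n\ne1$.
We call $\Omega$ \emph{nontrapping} if no generalized bicharacteristic in $\overline O_+$,
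in the sense of Melrose--Sj\"ostrand (see \cite[\S24.3]{ho}), stays in a bounded set for all time.

Let $\omega_d$ be the volume of the unit ball in $\mathbb R^d$, and put
\[
c_0=\frac{\omega_dn^d|\Omega|}{(2\pi)^d},\qquad
c_D=\frac{\omega_{d-1}n^{d-1}|\Gamma|}{4(2\pi)^{d-1}},\qquad
c_1=\frac{|\Gamma|}{(2\pi)^d}\int_{\mathbb R^{d-1}}\Theta(|\eta|^2)\,d\eta-c_D.
\]
Here $\Theta=0$ if $n<1$, while for $n>1$
\[
\Theta(t)=\begin{cases}
\pi,&0\le t\le1,\\
2\arctan\big(\kappa\sqrt{(n^2-t)/(t-1)}\,\big),&1<t<n^2,\\
0,&t\ge n^2.
\end{cases}
\]

\begin{theo}[Main theorem]\label{t:main}
Assume~\eqref{e:brewster} and one of the following:
\begin{itemize}
\item $x\cdot\nu>0$ on $\Gamma$;
\item $\Omega$ is nontrapping and $n\ge n_0$, where $n_0$ depends only on $\Omega$.
\end{itemize}
Then there is $A_0>0$ such that for each $A>A_0$ only finitely many resonances lie in
$\{\Real\lambda\ge1,\ -A\le\Imag\lambda\le-A_0\}$. The counting function $N(r)$ of the resonances in
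$\mathcal B_r=\{1\le\Real\lambda\le r,\ \Imag\lambda>-A_0\}$ satisfies
\begin{equation}\label{e:weyl}
N(r)=c_0r^d+\mathcal O(r^{d-1}).
\end{equation}
If $L=L(r)\le r$ tends to infinity with $r$, then
\begin{equation}\label{e:second}
\frac1L\int_r^{r+L}\big(N(t)-c_0t^d-c_1t^{d-1}\big)dt=o(r^{d-1}).
\end{equation}
Finally, the mean width of the resonances in the band is
\begin{equation}\label{e:width}
\lim_{r\to\infty}\frac1{N(r)}\sum_{\lambda\in\mathcal B_r}m(\lambda)|\Imag\lambda|
=\frac{|\Gamma|}{d\,\omega_dn^d|\Omega|}\int_{|\eta|<\min(1,n)}\log\frac1{|\mathcal F(|\eta|^2)|}\,d\eta.
\end{equation}
\end{theo}

By~\eqref{e:second}, the remainder in~\eqref{e:weyl} is optimal whenever $c_1\ne0$.
No assumption on periodic billiard trajectories is needed.
For $d=2$, $\kappa=1$ and $n>1$ we have $c_1=\tilde r(n)|\Gamma|/(4\pi)$
(see Appendix~\ref{s:constants}), which gives Theorem~\ref{t:plane}.

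Most earlier results on the distribution of these resonances concern strictly convex $\Omega$.
In that case Popov--Vodev~\cite{pv} found resonances tending rapidly to the real axis when $n>1$, and
Cardoso--Popov--Vodev~\cite{cpv99} found a resonance free strip when $n<1$.
The closest result to ours is~\cite{cpv01}. There, for strictly convex $\Omega$ and under restrictions on $\kappa$,
the same authors isolate the band and prove its Weyl law with remainder $\mathcal O(r^{d-1/3+\varepsilon})$.
Still in the strictly convex case, Galkowski~\cite{ga} located the band for the full range~\eqref{e:brewster}
in terms of billiard averages of $\log|\mathcal F|$. The resonance free regions below the band
in~\cite{cpv01,ga} are wider than the one we obtain.
For the ball, Stefanov~\cite{st} found the asymptotics of the number of all resonances in a disk.
For star-shaped $\Omega$ and coefficients satisfying a monotonicity condition, which for $\kappa=1$ means $n<1$,
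Moiola--Spence~\cite{ms} obtained a resonance free strip from a Morawetz identity.
We know of no earlier Weyl law for a nonconvex cavity, and of no earlier proof of
\eqref{e:weyl} or~\eqref{e:second} for general strictly convex ones.
The analogs of~\eqref{e:weyl} and~\eqref{e:width} for damped waves on a closed manifold are due to
Markus--Matsaev and Sj\"ostrand; see~\cite{sj00}.

We do not know whether the average in~\eqref{e:second} can be removed when the periodic rays
have measure zero. Our method also does not cover boundaries with corners, or the case of a Brewster angle,
for which a perimeter term is predicted in~\cite{bd}.

\subsection*{Outline of the proof of Theorem~\ref{t:main}}
Let $\Lambda_\pm(\lambda)f=\mp\partial_\nu u_\pm|_\Gamma$, where $u_\pm$ solves the equation in $O_\pm$
from~\eqref{e:transmission}, equals $f$ on $\Gamma$, and is outgoing in the case of $O_+$.
Resonances are detected by the failure of invertibility of
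\[
\Lambda(\lambda)=\kappa\Lambda_-(\lambda)+\Lambda_+(\lambda):H^1(\Gamma)\to L^2(\Gamma).
\]
Let $h=1/\Real\lambda$ and $\Imag\lambda=-A$, and suppose that $\Omega$ is star-shaped.
The phase space density of a solution grows along rays,
and on both sides of $\Gamma$ the weight $e^{-2Ax\cdot\xi}$ exactly cancels this growth.
It follows that the weighted flux through $\Gamma$ in the direction $\nu$ is nonnegative,
for interior as well as exterior solutions (\S\ref{s:measures}).
Since $x\cdot\nu>0$, the weight is much larger on waves moving against $\nu$ than on waves moving along $\nu$,
so the former must be small. This determines the normal derivative of the solution from its boundary value,
up to an error $\mathcal O(1/A)$ in a weighted norm on $\Gamma$.
It is essential that \emph{the same} norm works for both sides.
Thus $h\Lambda(\lambda)$ is conjugate to an explicit invertible function of the Laplacian on $\Gamma$ plus
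$\mathcal O(1/A)$ (\S\ref{s:dn}).
For $\Lambda_-$ alone, an approximation of this type without weights was proved by Vodev~\cite{vo}.

As in~\cite{sv,cpv01,pev}, we then count resonances using a determinant on the boundary.
After the elliptic region is removed, it is essentially the determinant of a matrix of size
$\mathcal O(h^{1-d})$, and we know its logarithm on the lines $\Imag\lambda=\pm A$ up to
$\mathcal O(h^{1-d}/A)$. Between these lines we control it by a rank bound and a Jensen type inequality
in boxes of fixed size, as is done for upper bounds on resonances in~\cite{sz07,dd}.
Green's formula in the strip then gives \eqref{e:weyl}--\eqref{e:width} as $A\to\infty$.

\subsection*{Structure of the paper}
\begin{itemize}
\item In \S\ref{s:proof} we deduce Theorem~\ref{t:main} from Lemma~\ref{l:main},
which lists the properties of the determinant.
\item In \S\ref{s:prelim} we collect basic estimates and prove the flux identity.
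\item In \S\ref{s:escape} we construct escape functions. Only this section uses the assumptions on the shape of $\Omega$ directly.
\item In \S\ref{s:dn} we approximate the Dirichlet-to-Neumann maps.
\item In \S\ref{s:mainproof} we prove Lemma~\ref{l:main}.
\item In Appendix~\ref{s:constants} we evaluate $c_1$ in dimensions two and three.
\end{itemize}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We compare resonances with the Dirichlet spectrum. Let $m_D(\lambda)$, for $\Real\lambda>0$, be the multiplicity of
$n^2\lambda^2$ as a Dirichlet eigenvalue of $-\Delta$ in $\Omega$, and let
$N_D(r)=\sum_{0<\lambda\le r}m_D(\lambda)$. Put $e_D(r)=N_D(r)-c_0r^d+c_Dr^{d-1}$.
By the theorems of Seeley and Pham The Lai, and by Ivrii's theorem on the singularity of the wave trace
at time zero (see~\cite{iv} and \cite[\S\S17.5, 29.3]{ho}),
\begin{equation}\label{e:dirichlet}
e_D(r)=\mathcal O(r^{d-1}),\qquad (\vartheta*e_D)(r)=o(r^{d-1})\qquad\text{as }r\to+\infty.
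\end{equation}
Here $\vartheta$ is a Schwartz function whose Fourier transform equals $1$ near $0$ and has small support.
Neither statement needs a dynamical assumption.

For $t\ge0$ define
\[
\sigma^\downarrow(t)=\kappa(t-n^2+i0)^{1/2}+(t-1-i0)^{1/2},\qquad
\sigma^\uparrow(t)=\kappa(t-n^2-i0)^{1/2}+(t-1-i0)^{1/2},
\]
using the principal square root. These functions are continuous and have nonnegative real parts.
By~\eqref{e:brewster} they do not vanish, so for some $c>0$
\begin{equation}\label{e:sigma-lower}
|\sigma^\downarrow(t)|,\ |\sigma^\uparrow(t)|\ge c(1+t)^{1/2}.
\end{equation}
With the principal logarithm, $\ell=\log\sigma^\downarrow-\log\sigma^\uparrow$ is continuous and vanishes for $t\ge n^2$.
We have $\Imag\ell=\Theta$, while $\Real\ell$ equals $\log|\mathcal F|$ on $[0,\min(1,n^2)]$ and $0$ elsewhere. Put
\[
b=\frac{|\Gamma|}{(2\pi)^d}\int_{\mathbb R^{d-1}}\ell(|\eta|^2)\,d\eta,
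\qquad\text{so that}\qquad c_1=\Imag b-c_D.
\]

\begin{lemm}[Main lemma]\label{l:main}
Under the assumptions of Theorem~\ref{t:main} there are $A_0\ge1$ and $C$ with the following property.
For each $A\ge A_0$ there are $R_A,C_A$ such that for $R\ge R_A$:
\begin{enumerate}
\item there are no resonances with $\Real\lambda\ge R/8$ and $-A\le\Imag\lambda\le-A_0$;
\item there is a meromorphic function $D$ on
$\mathcal U=\{R/8<\Real\lambda<8R,\ |\Imag\lambda|<5A\}$ whose order at each point $\lambda$ is
$m(\lambda)-m_D(\lambda)$;
\item $\log|D(\lambda)|\le C_AR^{d-1}|\Imag\lambda|^{-1/2}$ on $\mathcal U$;
\item on each of the lines $\Imag\lambda=\pm A$ the function $D$ has no zeros or poles, and it has
a continuous logarithm such that $|\log D|\le CR^{d-1}$ and
\[
\big|\log D(t-iA)-\log D(t+iA)-2\pi b\,t^{d-1}\big|\le CA^{-1}R^{d-1},\qquad R/8<t<8R.
\]
\end{enumerate}
\end{lemm}

The constant $C$ does not depend on $A$. This is what allows us to identify the second term.

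\begin{proof}[Proof of Theorem~\ref{t:main} assuming Lemma~\ref{l:main}]
The first assertion follows from part~(1). Write $\lambda=t+is$ and $U=\log|D|$, so that
$\Delta U=2\pi\sum_\lambda(m(\lambda)-m_D(\lambda))\delta_\lambda$.

We first bound $U$ in $L^1$. Let $t_0\in[R/4,4R]$ and let $B$ be the disk of radius $3A$ centered at $t_0+iA$.
For large $R$ it lies in $\mathcal U$. The function
\[
V(\lambda)=U(\lambda)+\sum_{z\in B}m_D(z)\log|\lambda-z|
\]
is subharmonic in $B$. The points $z$ which occur are real, and by~\eqref{e:dirichlet} their total multiplicity
is $\mathcal O_A(R^{d-1})$. By parts~(3) and~(4), the integral of $\max(V,0)$ over $B$ and the number $|V(t_0+iA)|$
are $\mathcal O_A(R^{d-1})$. The mean value inequality gives the same bound for $\int_B|V|$, and hence
\begin{equation}\label{e:l1}
\int_{t_0-1}^{t_0+1}\int_{-A}^A|U|\,ds\,dt\le C_AR^{d-1}.
\end{equation}

Let $\varphi\in C_0^\infty(R/4,4R)$ be real. We apply Green's formula to $U$ and $\varphi(t)$ in the strip $|s|<A$.
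Since $\partial_sU=-\partial_t\Imag\log D$ on its edges,
\[
2\pi\sum_{|\Imag\lambda|<A}(m-m_D)(\lambda)\,\varphi(\Real\lambda)
=\iint\varphi''U-\int\varphi'(t)\Imag\big(\log D(t-iA)-\log D(t+iA)\big)dt.
\]
By part~(1) the left-hand side is $-2\pi\int\varphi'(N-N_D)\,dt$. Define
\[
e(t)=N(t)-N_D(t)-(\Imag b)\,t^{d-1}.
\]
Then part~(4) and~\eqref{e:l1} give
\begin{equation}\label{e:key}
\Big|\int\varphi'e\,dt\Big|\le R^{d-1}\Big(\frac CA\|\varphi'\|_{L^1}+C_A\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|\varphi''|\Big).
\end{equation}

Fix $\psi\in C_0^\infty(0,1)$ with $\psi\ge0$ and $\int\psi=1$. For $1\le L\le r$ put
$\psi_{r,L}(t)=L^{-1}\psi((t-r)/L)$ and $\bar e(r,L)=\int\psi_{r,L}\,e\,dt$.
Use~\eqref{e:key} with $R=r$ and $\varphi'=\psi_{r,r}-\psi_{r/2,r/2}$. As $A$ is arbitrary, we get
$\bar e(r,r)-\bar e(r/2,r/2)=o(r^{d-1})$. Since $d\ge2$, dyadic summation gives $\bar e(r,r)=o(r^{d-1})$.
Next take $\varphi'=\psi_{r,L}-\psi_{r,r}$. For $r$ large depending on $A$ and $\psi$, we get
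\begin{equation}\label{e:averaged}
|\bar e(r,L)|\le r^{d-1}\big(3C/A+C_{A,\psi}/L\big),\qquad 1\le L\le r.
\end{equation}
The case $L=1$ and~\eqref{e:dirichlet} show that $\int\psi_{r,1}N\,dt=c_0r^d+\mathcal O(r^{d-1})$.
This proves~\eqref{e:weyl}, because $N$ is nondecreasing and so
$\int\psi_{r-1,1}N\,dt\le N(r)\le\int\psi_{r,1}N\,dt$.

If $L\to\infty$, then~\eqref{e:averaged} gives $\bar e(r,L)=o(r^{d-1})$.
Also $\int\psi_{r,L}\,e_D\,dt=o(r^{d-1})$ by~\eqref{e:dirichlet}, since replacing $e_D$ by
$\vartheta*e_D$ changes this integral by $\mathcal O(r^{d-1}/L)$. Now
\[
N(t)-c_0t^d-c_1t^{d-1}=e(t)+e_D(t)=\mathcal O(t^{d-1}).
\]
We may therefore let $\psi$ tend to $1_{[0,1]}$ in $L^1$, which proves~\eqref{e:second}.

Finally, apply Green's formula to $U$ and $s\varphi(t)$. The Dirichlet eigenvalues are real and do not contribute, so
\[
\begin{aligned}
2\pi\sum_{|\Imag\lambda|<A}m(\lambda)\varphi(\Real\lambda)\Imag\lambda
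={}&\iint s\varphi''U+A\int\varphi'\Imag\big(\log D(t+iA)+\log D(t-iA)\big)dt\\
&+\int\varphi\,\big(U(t-iA)-U(t+iA)\big)dt.
\end{aligned}
\]
Take $\varphi(t)=\varphi_1(t/R)$ with $\varphi_1\in C_0^\infty(1/4,4)$ fixed. The first two terms on the right are
$\mathcal O_A(R^{d-1})$, and the third is $2\pi\Real b\int\varphi\,t^{d-1}dt+\mathcal O(R^d/A)$.
Hence the positive measures $R^{-d}\sum m(\lambda)|\Imag\lambda|\,\delta_{\Real\lambda/R}$, with the sum taken over the band,
converge weakly on $(1/4,4)$ to $-(\Real b)\,t^{d-1}dt$. Summing over the intervals $(2^{-j-1}r,2^{-j}r]$, we find
\[
\sum_{\lambda\in\mathcal B_r}m(\lambda)|\Imag\lambda|=-(\Real b)\,r^d/d+o(r^d).
\]
Dividing by~\eqref{e:weyl} gives~\eqref{e:width}.
\end{proof}

\section{Semiclassical preliminaries}\label{s:prelim}

\subsection{Notation and basic estimates}\label{s:basic}
We use semiclassical pseudodifferential operators and defect measures as in~\cite{zw}.
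Let $\Delta_\Gamma\ge0$ be the Laplacian on $\Gamma$. For functions on $\Gamma$, $\|f\|$ is the $L^2$ norm and
$\|f\|_1=\|(1+h^2\Delta_\Gamma)^{1/2}f\|$ is the norm of $H^1_h$.

In a collar neighborhood of $\Gamma$ we use normal coordinates $(x',y)$, with $y>0$ in $O_+$,
and dual variables $(\xi',\zeta)$. There
\[
-h^2\Delta=(hD_y)^2+h^2\Delta_y+h\gamma(x)\,hD_y,
\]
where $\Delta_y\ge 0$ is the Laplacian on the parallel surface and $\gamma$ is smooth. The principal symbol is
$p=|\xi|^2=\zeta^2+|\xi'|_y^2$, and $\frac12H_p=\xi\cdot\partial_x$.
Let $B(r)=\{|x|<r\}$, and fix $r_0$ so that $B(r_0)$ contains the closures of $\Omega$ and of the collar.
Fix a radial function $\varphi_0\in C_0^\infty(B(3r_0))$, nonincreasing in $|x|$ and equal to $1$ on $B(2r_0)$.

For each sign put
\[
\Sigma_\pm=\{(x,\xi)\mid x\in\overline O_\pm,\ |\xi|=n_\pm\},\qquad
\rho=n_\pm^2-|\xi'|^2\in C^\infty(T^*\Gamma).
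\]
By Whitney's theorem on even functions, a smooth function $a(x,\xi)$ can be written in the collar as
$a_0+a_1\zeta$, with $a_0,a_1$ smooth functions of $(x,\xi',\zeta^2)$, extended smoothly to negative values of the last variable.
Substituting $\zeta^2=n_\pm^2-|\xi'|_y^2$ and cutting off large $\xi'$, we obtain smooth functions
$a^\ev,a^\odd$ of $(x,\xi')$, compactly supported in $\xi'$, such that
\begin{equation}\label{e:division}
a=a^\ev+a^\odd\zeta\quad\text{on }\{|\xi|=n_\pm\}.
\end{equation}
Their restrictions to $\{\rho\ge0\}\subset T^*\Gamma$ are uniquely determined by $a$.

By a \emph{solution in $O_\pm$} we mean $u\in C^\infty(\overline O_\pm)$ with
$(\Delta+n_\pm^2\lambda^2)u=0$. In $O_+$ we also require $u$ to be outgoing: outside a compact set
$u=R_0(\lambda)F$, where $R_0(\lambda)$ is the free resolvent and $F$ has compact support. We write
\[
f=u|_\Gamma,\qquad w=hD_yu|_\Gamma,\qquad \|u\|=\|u\|_{L^2(O_\pm\cap B(2r_0))},
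\]
so that $\mp h\partial_\nu u=\mp iw$. Assume that $h$ is small, that $1/8\le h\Real\lambda\le8$, and that
$\Imag\lambda$ lies in a fixed bounded set, on which the constants in this section may depend.
Green's formula and Rellich's identity, with a multiplier equal to $\partial_y$ near $\Gamma$, give
\begin{equation}\label{e:rellich}
\|w\|+\|h\nabla u\|_{L^2(O_\pm\cap B(r_0))}\le C(\|f\|_1+\|u\|).
\end{equation}
In $O_-$ the imaginary part of Green's formula gives $|\Imag\lambda|\,\|u\|^2\le C\|f\|\|w\|$.
With~\eqref{e:rellich} this yields
\begin{equation}\label{e:interior}
\|w\|+\|u\|\le C|\Imag\lambda|^{-1}\|f\|_1\qquad\text{for solutions in }O_-.
\end{equation}

In $O_+$, take $\chi\in C_0^\infty(B(r_0))$ equal to $1$ near $\overline\Omega$. Then
$(1-\chi)u=R_0(\lambda)[\Delta,\chi]u$. The cutoff free resolvent is $\mathcal O(h)$ on $L^2$, so
$\|u\|_{L^2(O_+\cap B(r))}\le C_r\|u\|$ for every $r$. Off the diagonal, the kernel of $R_0(\lambda)$ is
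$e^{i\lambda|x-\tilde x|}$ times a symbol. Hence over $\{|x|\ge r_0\}$ the semiclassical wavefront set of $u$
contains only directions $x-\tilde x$ with $\tilde x\in\supp\chi$.
In particular, every defect measure $\mu$ of a bounded sequence of solutions in $O_+$ satisfies
\begin{equation}\label{e:outgoing}
\xi\cdot\partial_x\varphi_0\le0\quad\text{on }\supp\mu.
\end{equation}

\subsection{The elliptic region}
We need the following form of a standard fact.

\begin{lemm}\label{l:elliptic}
Let $\mathcal K\subset\mathbb C$ be bounded and open. Let $\chi\in C^\infty(\mathbb R;\mathbb R)$ be equal to $1$ near $+\infty$
and supported in $(\sup_{\mathcal K}|k|^2,\infty)$. There are operators $Q_\pm(k)$ and $S_\pm(k)$, holomorphic in
$k\in\mathcal K$, such that every solution in $O_\pm$ with $k=n_\pm h\lambda\in\mathcal K$ satisfies
\[
\chi(h^2\Delta_\Gamma)(\mp iw)=Q_\pm(k)f+S_\pm(k)u.
\]
Here $Q_\pm(k)=\chi(h^2\Delta_\Gamma)(h^2\Delta_\Gamma-k^2)^{1/2}+\mathcal O(h)_{H^1_h\to L^2}$, and $S_\pm(k)$
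is $\mathcal O(h^\infty)$ from $L^2(O_\pm\cap B(r_0))$ to every Sobolev space on $\Gamma$.
\end{lemm}

\begin{proof}
The usual parametrix in the elliptic region (see~\cite{sv} and \cite[\S2]{pev}) is an operator
$\mathcal V(k)$ from functions on $\Gamma$ to functions on $\overline O_\pm$ supported in the collar, with the following properties.
The operator $(h^2\Delta+k^2)\mathcal V$ is $\mathcal O(h^\infty)$ from every Sobolev space on $\Gamma$ to $L^2$.
The boundary value of $\mathcal V\phi$ is $\chi(h^2\Delta_\Gamma)\phi$.
The map $\phi\mapsto\mp h\partial_\nu\mathcal V\phi|_\Gamma$ is pseudodifferential of order one, with principal symbol
$\chi(|\xi'|^2)(|\xi'|^2-k^2)^{1/2}$.
The symbol of $\mathcal V$ is an asymptotic sum of products of $\exp(-|y|(|\xi'|^2-k^2)^{1/2}/h)$
with polynomials in $y/h$ whose coefficients are holomorphic in $k$.
Summing with cutoffs independent of $k$ makes $\mathcal V$ holomorphic.

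Let $Q_\pm$ be the transpose of $\mp h\partial_\nu\mathcal V|_\Gamma$, and let $S_\pm$ be the transpose of
$-h^{-1}(h^2\Delta+k^2)\mathcal V$. The identity in the lemma, tested against $\phi$, is then Green's formula for $u$ and $\mathcal V\phi$.
\end{proof}

\subsection{Defect measures and flux}\label{s:measures}
Consider a sequence of solutions in $O_\pm$ such that
\begin{equation}\label{e:sequence}
h=1/\Real\lambda\to0,\qquad \Imag\lambda\to-\alpha\in\mathbb R,\qquad \|f\|_1+\|w\|+\|u\|=\mathcal O(1).
\end{equation}
After passing to a subsequence, $1_{O_\pm}u$ has a locally finite defect measure $\mu$ on $T^*\mathbb R^d$,
and the pair $(f,w)$ has a nonnegative matrix valued defect measure on $T^*\Gamma$.
We denote its entries by $\beta_{ff},\beta_{ww},\beta_{wf}$; for instance
$\langle\Op_h(a)w,f\rangle\to\int a\,d\beta_{wf}$. For a continuous function $v$ on $T^*\Gamma$ put
\[
\beta[w-vf]=\beta_{ww}-2\Real(\bar v\beta_{wf})+|v|^2\beta_{ff}\ge0.
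\]
The next identity is a variant for complex $\lambda$ of those of G\'erard--Leichtnam~\cite{gl} and Miller~\cite{mi}.

\begin{lemm}\label{l:flux}
The measure $\mu$ is supported in $\Sigma_\pm$, and $\int_{O_\pm}\varphi_0|u|^2dx\to\int\varphi_0\,d\mu$. We have
\begin{equation}\label{e:elliptic-measure}
\beta[w\mp i\sqrt{-\rho}\,f]=0\quad\text{on }\{\rho<0\}.
\end{equation}
For every real $a\in C^\infty(T^*\mathbb R^d)$ with compact support in $x$,
\begin{equation}\label{e:flux}
\int(\xi\cdot\partial_xa+2\alpha n_\pm^2a)\,d\mu=\mp\Phi(a),
\end{equation}
where
\[
\Phi(a)=\int_{\rho\ge0}\Big(a^\ev\,d\Real\beta_{wf}+\tfrac12a^\odd\,(d\beta_{ww}+\rho\,d\beta_{ff})\Big).
\]
\end{lemm}

\begin{proof}
Put $k=n_\pm h\lambda\to n_\pm$ and $\underline u=1_{O_\pm}u$. By the trace theorem,
$\|\phi\,\delta_\Gamma\|_{H_h^{-1}}\le Ch^{-1/2}\|\phi\|$. The jump formulas therefore give
\begin{equation}\label{e:jumps}
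(h^2\Delta+k^2)\underline u=\mathcal O(h^{1/2})_{H_h^{-2}},\qquad
hD_y\underline u=1_{O_\pm}hD_yu+\mathcal O(h^{1/2})_{H_h^{-1}},
\end{equation}
the second in the collar. By ellipticity, $\underline u$ is microlocalized near $\{|\xi|=n_\pm\}$ up to an error tending to
$0$ in $L^2_{\mathrm{loc}}$. This proves the first sentence. Lemma~\ref{l:elliptic}, with $\mathcal K$ a small disk about $n_\pm$,
gives~\eqref{e:elliptic-measure}.

Let $\mathcal A$ be either a pseudodifferential operator with kernel compactly supported in $O_\pm\times O_\pm$,
or an operator $\mathcal A_0+\mathcal A_1hD_y$ with $\mathcal A_0,\mathcal A_1$ tangential and supported in the collar.
Since $\bar k^2-k^2=-4ihn_\pm^2\Imag\lambda$, Green's formula gives
\begin{equation}\label{e:commutator}
\Big\langle\frac i{2h}[-h^2\Delta,\mathcal A]u,u\Big\rangle-2n_\pm^2\Imag\lambda\,\langle\mathcal Au,u\rangle
=\mp\frac12\int_\Gamma\big((hD_y\mathcal Au)\bar f+(\mathcal Au)\bar w\big),
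\end{equation}
with inner products in $L^2(O_\pm)$. If $a$ is supported away from $\Gamma$, we cut it off for large $\xi$,
quantize it, and pass to the limit to get~\eqref{e:flux}.

By a partition of unity it remains to consider $a$ supported in the collar.
Let $\mathcal A_0,\mathcal A_1$ quantize $a^\ev,a^\odd$. Using the equation to eliminate $(hD_y)^2u$, we get
\[
\frac i{2h}[-h^2\Delta,\mathcal A]u=(\mathcal C_0+\mathcal C_1hD_y)u,
\]
where $\mathcal C_0,\mathcal C_1$ are tangential, with principal symbols $c^0,c^1$ of compact support.
On $\{|\xi|=n_\pm\}$ we have $c^0+c^1\zeta=\frac12H_p(a^\ev+a^\odd\zeta)$. This equals $\xi\cdot\partial_xa$
by~\eqref{e:division}, because $H_p$ is tangent to this hypersurface.

We claim that $\langle\mathcal C_j(hD_y)^ju,u\rangle\to\int c^j\zeta^j\,d\mu$ for $j=0,1$, and likewise for $\mathcal A_j$.
Indeed, the first factor is bounded in $L^2$ by~\eqref{e:rellich}, so a compact frequency cutoff may be inserted
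in the second factor. By~\eqref{e:jumps} we may then replace $1_{O_\pm}hD_yu$ by $hD_y\underline u$,
and the claim follows from the definition of $\mu$.
Thus the left-hand side of~\eqref{e:commutator} converges to that of~\eqref{e:flux}.

On $\Gamma$ we have
\[
\mathcal Au=\mathcal A_0f+\mathcal A_1w,\qquad
hD_y\mathcal Au=\mathcal A_0w+\mathcal A_1(k^2-h^2\Delta_\Gamma)f+\mathcal O(h)_{L^2}.
\]
So the right-hand side of~\eqref{e:commutator} converges to $\mp\Phi(a)$, with the integral taken over all of $T^*\Gamma$.
By~\eqref{e:elliptic-measure}, both $\Real\beta_{wf}$ and $\beta_{ww}+\rho\beta_{ff}$ vanish on $\{\rho<0\}$.
This proves~\eqref{e:flux}.
\end{proof}

\section{Escape functions}\label{s:escape}

We need one escape function for each side of $\Gamma$. The exterior one must grow at least as fast as the
optical length of a ray, and the interior one at most as fast. Their even parts on $\Gamma$ must agree.

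\begin{lemm}\label{l:escape}
Under either geometric assumption of Theorem~\ref{t:main}, there are real functions
$G_\pm\in C^\infty(T^*\mathbb R^d)$, a real function $g\in C_0^\infty(T^*\Gamma)$ supported in $\{|\xi'|<n+2\}$, and $q_0>0$ such that
\begin{enumerate}
\item $\xi\cdot\partial_xG_+\ge1$ on $\Sigma_+\cap\{|x|\le3r_0\}$;
\item $\xi\cdot\partial_xG_-\le n^2$ on $\Sigma_-$;
\item $G_\pm=g+q_\pm\zeta$ on $\Sigma_\pm\cap\{y=0\}$, with $q_\pm=q_\pm(x',\xi')\ge q_0$ continuous.
\end{enumerate}
\end{lemm}

\begin{proof}
If $x\cdot\nu>0$, take the Morawetz function $G_\pm=x\cdot\xi$. Then $q_\pm=x\cdot\nu$, and $g$ is the tangential part
of $x\cdot\xi$, cut off outside $\{|\xi'|\le n+1\}$.

Now let $\Omega$ be nontrapping. Functions like $G_+$ were introduced by Morawetz--Ralston--Strauss~\cite{mrs}.
We obtain one by a duality argument of the type used by Sullivan~\cite{su}.
Let $X$ be the disjoint union of the compact sets $\Sigma_+\cap\{|x|\le3r_0\}$ and $\{|\xi'|\le1\}\subset T^*\Gamma$.
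The pairs $(\xi\cdot\partial_xG,G^\odd)$, with $G$ smooth and real, form a linear subspace of $C(X;\mathbb R)$.
Suppose that it contains no strictly positive function. By the Hahn--Banach theorem there are then
nonnegative measures $\mu_0,\beta_0$ on the two parts of $X$, not both zero, such that
\begin{equation}\label{e:gl}
\int\xi\cdot\partial_xG\,d\mu_0+\int G^\odd\,d\beta_0=0\qquad\text{for all }G.
\end{equation}
Taking $G=\zeta$ near $\Gamma$ shows that $\mu_0\ne0$.

Equation~\eqref{e:gl} is the G\'erard--Leichtnam transport equation. The main theorem of
Burq--Dehman--Le Rousseau~\cite{bdl} states that if nonnegative measures $\mu_0$ on the characteristic set and $\beta_0$
on the hyperbolic and glancing sets satisfy this equation, then $\supp\mu_0$ is a union of maximal generalized bicharacteristics.
(It is formulated for the wave operator on a compact manifold with boundary.
We apply it on a large flat torus with $\Omega$ removed, to the time independent lifts of $\mu_0$ and $2\beta_0$ at unit frequency.)
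Since $\supp\mu_0$ is nonempty and bounded, this contradicts the nontrapping assumption.

Hence there is $G_+$ which satisfies~(1) and has $q_+=G_+^\odd>0$.
Let $g$ be a smooth extension of $G_+^\ev$ from $\{|\xi'|\le1\}$, supported in $\{|\xi'|<2\}$.
Take a cutoff $\theta(y)$ supported in the collar and equal to $1$ near $0$, and put
\begin{equation}\label{e:g0}
G_0=\theta(y)\zeta,\qquad\text{so that}\qquad|\xi\cdot\partial_xG_0|\le C_0|\xi|^2
\end{equation}
for some $C_0>0$. Define $G_-=G_0/(2C_0)+\theta(y)g(x',\xi')$. Then~(3) holds with $q_-=1/(2C_0)$.
Since $g$ has compact support, $|H_p(\theta g)|\le C(1+|\zeta|)$, with $C$ depending only on $\Omega$. Thus
$\xi\cdot\partial_xG_-\le n^2/2+C(1+n)$ on $\Sigma_-$, and~(2) holds for $n\ge n_0(\Omega)$.
\end{proof}

The function $G_0$ in~\eqref{e:g0} exists for every $\Omega$, and we also use it in the upper half-plane.
For $A>0$ define the weight
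\[
W_A=1+\Op_h(e^{-Ag}-1).
\]
For $A$ in a compact set and $h$ small, $W_A$ and $W_A^{-1}$ are uniformly bounded on $L^2(\Gamma)$ and on $H^1_h$,
and they are uniformly Lipschitz in $A$.

\section{Approximation of the Dirichlet-to-Neumann maps}\label{s:dn}

We now insert exponentials of the escape functions into the flux identity.

\begin{lemm}\label{l:weighted}
There is $C_1$ such that for every $A>0$ and every sequence as in \S\ref{s:measures},
\begin{equation}\label{e:weighted}
\lim\big\|W\big(\mp iw-\mathsf s(h^2\Delta_\Gamma)f\big)\big\|\le\frac{C_1}A\lim\|Wf\|
\end{equation}
in each of the following cases:
\[
\begin{array}{cllll}
\mathrm{(a)}&\text{in }O_+,&\alpha\le A,&W=W_A,&\mathsf s(t)=(t-1-i0)^{1/2};\\
\mathrm{(b)}&\text{in }O_-,&\alpha=A,&W=W_A,&\mathsf s(t)=(t-n^2+i0)^{1/2};\\
\mathrm{(c)}&\text{in }O_+,&\alpha=-A,&W=1,&\mathsf s(t)=(t-1-i0)^{1/2};\\
\mathrm{(d)}&\text{in }O_-,&\alpha=-A,&W=1,&\mathsf s(t)=(t-n^2-i0)^{1/2}.
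\end{array}
\]
\end{lemm}

\begin{proof}
Let $\omega$ be the square of the principal symbol of $W$. Put $\epsilon=1$ in cases (a)--(c) and $\epsilon=-1$ in case~(d).
Write $F=\mp iw-\mathsf s(h^2\Delta_\Gamma)f$. By Lemma~\ref{l:elliptic}, $\chi(h^2\Delta_\Gamma)F\to0$ in $L^2$ if
$\chi$ equals $1$ near $+\infty$ and is supported in $(n_\pm^2,\infty)$. On bounded sets $\mathsf s$ is a uniform limit of smooth functions.
On $\{\rho\ge0\}$ we have $\mathsf s(|\xi'|^2)=\mp i\epsilon\sqrt\rho$ in all four cases. As $f$ is bounded in $H^1_h$, it follows that
\begin{equation}\label{e:limits}
\lim\|WF\|^2=\int_{\rho\ge0}\omega\,d\beta[w-\epsilon\sqrt\rho\,f],\qquad
\lim\|Wf\|^2=\int\omega\,d\beta_{ff}.
\end{equation}

We apply~\eqref{e:flux} with $a$ equal to
\[
\mathrm{(a)}\ \varphi_0e^{-2AG_+},\qquad \mathrm{(b)}\ \varphi_0e^{-2AG_-},\qquad
\mathrm{(c)}\ \varphi_0e^{-2AG_0/C_0},\qquad \mathrm{(d)}\ \varphi_0e^{2AG_0/C_0}.
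\]
Recall that $\varphi_0=1$ near $\overline O_-$.
By Lemma~\ref{l:escape}, \eqref{e:g0} and~\eqref{e:outgoing}, the function $\xi\cdot\partial_xa+2\alpha n_\pm^2a$
is nonpositive on $\supp\mu$ in cases (a), (c), (d), and nonnegative there in case~(b). In every case this gives
\begin{equation}\label{e:sign}
\epsilon\,\Phi(a)\ge0.
\end{equation}

On $\Sigma_\pm\cap\{y=0\}$ we have $a=\omega e^{-\tau\zeta}$, where $\tau=2Aq_\pm$ in cases (a), (b)
and $\tau=2\epsilon A/C_0$ in cases (c), (d). Thus $\epsilon\tau\ge\tau_0:=2A\min(q_0,1/C_0)$. With $z=\sqrt\rho$ put
\[
J=\frac{\sinh(\tau z)}z,\qquad v=z\coth(\tau z),
\]
extended by continuity to $z=0$. Then $a^\ev=\omega\cosh(\tau z)$ and $a^\odd=-\omega J$.
Since $Jv=\cosh(\tau z)$ and $Jv^2-J^{-1}=Jz^2$, completing the square gives
\[
2\Phi(a)=\int_{\rho\ge0}\omega\big(J^{-1}d\beta_{ff}-J\,d\beta[w-vf]\big).
\]
We have $\epsilon J\ge\tau_0$, including on the glancing set $\{z=0\}$. Hence~\eqref{e:sign} implies
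\[
\int_{\rho\ge0}\omega\,d\beta[w-vf]\le\tau_0^{-2}\int\omega\,d\beta_{ff}.
\]
Finally $|v-\epsilon z|\le1/\tau_0$, because $0\le s\coth s-s\le1$ for $s\ge0$.
The triangle inequality and~\eqref{e:limits} now give~\eqref{e:weighted} with $C_1/A=2/\tau_0$.
\end{proof}

Case~(a) also yields the nontrapping estimate which we need in the exterior.

\begin{lemm}\label{l:exterior}
Let $A>0$. If $|\Imag\lambda|\le A$ and $h=1/\Real\lambda$ is small enough, then every solution in $O_+$ satisfies
\begin{equation}\label{e:exterior}
\|w\|+\|u\|\le C_A\|f\|_1.
\end{equation}
In particular, the exterior Dirichlet problem has no resonances in this region, and $\Lambda_+$ is holomorphic there.
\end{lemm}

\begin{proof}
Otherwise there is a sequence~\eqref{e:sequence} with $|\alpha|\le A$, $\|w\|+\|u\|=1$ and $\|f\|_1\to0$.
Lemma~\ref{l:weighted}(a) gives $\|w\|\to0$, so $\Phi=0$.
Take $a=\varphi_0e^{-2(A+1)G_+}$ in~\eqref{e:flux}. The integrand is at most $-2a$ on $\supp\mu$, so
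$\int a\,d\mu=0$. Then $\|u\|\to0$ by Lemma~\ref{l:flux}, a contradiction.
\end{proof}

\begin{lemm}\label{l:dn}
There is $C_2$ such that the following holds. If $A$ lies in a compact subset of $(0,\infty)$
and $h=1/\Real\lambda$ is small enough depending on that set, then
\[
\begin{aligned}
\big\|W_A\big(h\Lambda(\lambda)-\sigma^\downarrow(h^2\Delta_\Gamma)\big)W_A^{-1}\big\|_{H^1_h\to L^2}&\le C_2/A
&&\text{for }\Imag\lambda=-A,\\
\big\|h\Lambda(\lambda)-\sigma^\uparrow(h^2\Delta_\Gamma)\big\|_{H^1_h\to L^2}&\le C_2/A
&&\text{for }\Imag\lambda=A.
\end{aligned}
\]
Moreover, $W_A\sigma^\downarrow(h^2\Delta_\Gamma)W_A^{-1}-\sigma^\downarrow(h^2\Delta_\Gamma)\to0$ in the same norm
as $h\to0$, uniformly for such $A$.
\end{lemm}

\begin{proof}
We prove the two estimates for $\Lambda_+$ and $\Lambda_-$ separately, with the symbols $\mathsf s$ from
Lemma~\ref{l:weighted} and the bound $(C_1+1)/A$. Adding them gives the claim with $C_2=(1+\kappa)(C_1+1)$.
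Suppose that one of them fails. Then there are $h\to0$, a convergent sequence of values of $A$, and smooth $f$ with $\|Wf\|_1=1$,
such that $\|W(h\Lambda_\pm-\mathsf s(h^2\Delta_\Gamma))f\|>(C_1+1)/A$.
By~\eqref{e:interior} and~\eqref{e:exterior} the corresponding solutions satisfy~\eqref{e:sequence}.
Replacing $A$ by its limit changes $W$ by $o(1)$, so this contradicts Lemma~\ref{l:weighted}.

For the last statement, write $\sigma^\downarrow$ as a smooth symbol plus a uniformly small function.
The smooth part gives a pseudodifferential operator, which commutes with $W_A$ up to $\mathcal O(h)$.
\end{proof}

\section{Proof of the main lemma}\label{s:mainproof}

Put $A_0=\max(1,12C_2/c)$, with $c$ from~\eqref{e:sigma-lower}.
On the line $\Imag\lambda=-A$ let $(W,\sigma)=(W_A,\sigma^\downarrow)$, and on the line
$\Imag\lambda=A$ let $(W,\sigma)=(1,\sigma^\uparrow)$. By Lemma~\ref{l:dn} and~\eqref{e:sigma-lower},
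\begin{equation}\label{e:factor}
W\,h\Lambda(\lambda)\,W^{-1}=(1+\mathcal E)\,\sigma(h^2\Delta_\Gamma),\qquad
\|\mathcal E\|_{L^2\to L^2}\le\frac{2C_2}{cA},
\end{equation}
for $h=1/\Real\lambda$ small, locally uniformly in $A$. In particular $\Lambda(\lambda)$ is invertible on these lines if $A\ge A_0$.

\subsection{Proof of Lemma~\ref{l:main}(1)}
The operators $\Lambda(\lambda)$ are elliptic of order one. They form a meromorphic Fredholm family with poles of finite rank,
which is invertible in the open first quadrant. So $\Lambda^{-1}$ is also meromorphic with poles of finite rank.
We use the Gohberg--Sigal theory of such families~\cite[Appendix~C]{dz},
in particular the cyclicity of traces of contour integrals. We claim that in the region of Lemma~\ref{l:exterior},
\begin{equation}\label{e:multiplicity}
m(\lambda_0)-m_D(\lambda_0)=\frac1{2\pi i}\tr\oint_{\lambda_0}\Lambda(\lambda)^{-1}\Lambda'(\lambda)\,d\lambda.
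\end{equation}
Part~(1) follows from this and~\eqref{e:factor}.

To prove~\eqref{e:multiplicity} we use complex scaling by a small fixed angle outside $B(r_0)$;
see~\cite{sz91,sj97} and \cite[\S4.5]{dz}. Let $\widetilde P$ be the scaled version of $P$, and let $\widetilde P_D$ be the
scaled version of the operator with Dirichlet conditions on both sides of $\Gamma$.
The spectral projector of $\widetilde P$ at $\lambda_0^2$ has rank $m(\lambda_0)$.
By Lemma~\ref{l:exterior}, that of $\widetilde P_D$ has rank $m_D(\lambda_0)$. Hence
\begin{equation}\label{e:projectors}
m(\lambda_0)-m_D(\lambda_0)=-\frac1{2\pi i}\tr\oint_{\lambda_0}
\big((\widetilde P-\lambda^2)^{-1}-(\widetilde P_D-\lambda^2)^{-1}\big)2\lambda\,d\lambda.
\end{equation}

Consider the symmetric bilinear forms
\[
(u,v)=\kappa n^2\int_{O_-}uv+\int_{O_+}uv,\qquad
\mathfrak q_\lambda(u,v)=\kappa\int_{O_-}\nabla u\cdot\nabla v+\int_{O_+}\nabla u\cdot\nabla v-\lambda^2(u,v),
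\]
where $O_+$ is deformed and carries the holomorphic gradient and volume form.
Let $\mathcal G(\lambda)f$ be the square integrable solution of the scaled equations on both sides of $\Gamma$ with boundary value $f$.
Near $\Gamma$ it agrees with the solutions defining $\Lambda_\pm$. Therefore
$\mathfrak q_\lambda(\mathcal Gf,v)=\int_\Gamma(\Lambda f)v$ for $v\in H^1$, and this vanishes if $v|_\Gamma=0$.

Let $\mathcal G^t$ be the transpose of $\mathcal G$. We differentiate
$\int_\Gamma(\Lambda f)f_1=\mathfrak q_\lambda(\mathcal Gf,\mathcal Gf_1)$ in $\lambda$.
Since $\mathcal G'f$ and $\mathcal G'f_1$ vanish on $\Gamma$, we get $\Lambda'=-2\lambda\,\mathcal G^t\mathcal G$.
Next, $u=(\widetilde P-\lambda^2)^{-1}F$ equals $(\widetilde P_D-\lambda^2)^{-1}F+\mathcal Gf$, where $f=u|_\Gamma$.
Taking $v=\mathcal Gf_1$ in $\mathfrak q_\lambda(u,v)=(F,v)$ gives $\Lambda f=\mathcal G^tF$.
So the difference of the resolvents in~\eqref{e:projectors} is $\mathcal G\Lambda^{-1}\mathcal G^t$,
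and~\eqref{e:multiplicity} follows by cyclicity.\qed

\subsection{Proof of Lemma~\ref{l:main}(2) and (3)}
To preserve holomorphy we now use the fixed semiclassical parameter $\hbar=1/R$.
Let $K=10(n+2)$, let $\Pi$ be the spectral projector of $\hbar^2\Delta_\Gamma$ for $[0,K^2]$, and put $\Pi^\perp=1-\Pi$.
By Weyl's law on $\Gamma$,
\begin{equation}\label{e:rank}
\rank\Pi\le CR^{d-1}.
\end{equation}
For $\lambda\in\mathcal U$ and $R$ large we have $|n_\pm\hbar\lambda|<9(n+1)$.
Apply Lemma~\ref{l:elliptic} with parameter $\hbar$, with $\mathcal K=\{|k|<9(n+1)\}$, and with $\chi=1$ on $[K^2,\infty)$. Put
\[
Q(\lambda)=\kappa Q_-(n\hbar\lambda)+Q_+(\hbar\lambda),\qquad
\Lambda_0(\lambda)=\Pi+\Pi^\perp Q(\lambda)\Pi^\perp.
\]
For $t\ge K^2$ and $k\in\mathcal K$, the real part of $(t-k^2)^{1/2}$ is bounded below by a positive multiple of $t^{1/2}$.
Hence the holomorphic family $\Lambda_0:H^1_\hbar\to L^2$ has a uniformly bounded inverse for $R$ large.

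We have $\hbar\Lambda\Lambda_0^{-1}=1+Y_1+Y_2$, where
\[
Y_1=\big(\Pi(\hbar\Lambda-1)+\Pi^\perp\hbar\Lambda\Pi\big)\Lambda_0^{-1},\qquad
Y_2=\Pi^\perp(\hbar\Lambda-Q)\Pi^\perp\Lambda_0^{-1}.
\]
The operator $Y_1$ has rank at most $2\rank\Pi$. By~\eqref{e:interior} and~\eqref{e:exterior}, its norm on $\mathcal U$
is at most $C_A|\Imag\lambda|^{-1}$. By Lemma~\ref{l:elliptic}, $\Pi^\perp(\hbar\Lambda-Q)$ is a combination of the
operators $\Pi^\perp S_\pm$ composed with the solution operators $f\mapsto u_\pm$.
Thus $Y_2$ is meromorphic as a map from $L^2$ to every Sobolev space, with norm
$\mathcal O_A(\hbar^\infty)|\Imag\lambda|^{-1}$. In particular, its singular values satisfy
\begin{equation}\label{e:y2}
s_j(Y_2)\le C_A\,\hbar\,j^{-4}|\Imag\lambda|^{-1}.
\end{equation}

So $Y_1+Y_2$ is a meromorphic family of trace class operators with poles of finite rank, and we define
\[
D(\lambda)=\det\big(\hbar\Lambda(\lambda)\Lambda_0(\lambda)^{-1}\big).
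\]
Since $\Lambda_0$ is holomorphic and invertible, the residue of $D'/D$ at $\lambda_0$ is the right-hand side of~\eqref{e:multiplicity}.
This proves part~(2). By Weyl's inequality and the bound $\log(1+s)\le s^{1/2}$,
\[
\log|D|\le\sum_js_j(Y_1+Y_2)^{1/2}\le2\rank\Pi\cdot\|Y_1+Y_2\|^{1/2}+\sum_js_j(Y_2)^{1/2}.
\]
Together with~\eqref{e:rank} and~\eqref{e:y2}, this proves part~(3).\qed

\subsection{Proof of Lemma~\ref{l:main}(4)}
Let $\lambda=t\pm iA\in\mathcal U$ and $h=1/t$. The operator $W-1$ is microlocalized at frequencies at most
$(n+2)t\le8(n+2)R$. Therefore $\widetilde W=1+\Pi(W-1)\Pi$ differs from $W$ by a smoothing operator of size
$\mathcal O_A(\hbar^\infty)$. It commutes with $\Pi$. For $R$ large, \eqref{e:factor} gives
\[
\widetilde W\,\hbar\Lambda\,\widetilde W^{-1}=(1+\widetilde{\mathcal E})M,\qquad
M=(t/R)\,\sigma(t^{-2}\Delta_\Gamma),\qquad
\|\widetilde{\mathcal E}\|\le\frac{3C_2}{cA}\le\frac14.
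\]

Write operators as block matrices, with index $1$ for the range of $\Pi$ and index $2$ for the range of $\Pi^\perp$.
The operators $\widetilde W$, $M$ and $\Lambda_0$ are block diagonal. It follows that $(\hbar\Lambda)_{22}$ is invertible,
and that its Schur complement in $\hbar\Lambda$ is conjugate by $\widetilde W_{11}$ to $(1+\mathcal E_1)M_{11}$, where
\[
\mathcal E_1=\widetilde{\mathcal E}_{11}-\widetilde{\mathcal E}_{12}(1+\widetilde{\mathcal E}_{22})^{-1}\widetilde{\mathcal E}_{21},
\qquad\|\mathcal E_1\|\le2\|\widetilde{\mathcal E}\|\le\tfrac12.
\]
Since $(\Lambda_0)_{11}=1$ and $(\hbar\Lambda\Lambda_0^{-1})_{22}=1+(Y_2)_{22}$, we obtain
\[
D=\det M_{11}\cdot\det(1+\mathcal E_1)\cdot\det(1+Y_2).
\]

The operators in all three factors depend continuously on $t$. Let $\mu_j$ be the eigenvalues of $\Delta_\Gamma$. Then
\[
\log D=\sum_{\mu_j\le K^2R^2}\log\big((t/R)\,\sigma(\mu_j/t^2)\big)+\tr\log(1+\mathcal E_1)+\tr\log(1+Y_2)
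\]
defines a continuous logarithm of $D$ on each line. Here the sum uses the principal branch, and the
other two logarithms are given by their power series.
By~\eqref{e:sigma-lower} and~\eqref{e:rank}, the sum is bounded by $CR^{d-1}$, and the second term by
$2\|\mathcal E_1\|\rank\Pi\le CR^{d-1}/A$, with $C$ independent of $A$. The third term is $\mathcal O_A(\hbar)$ by~\eqref{e:y2}.

Finally, $\ell$ is continuous and supported in $[0,n^2]$, and $nt\le KR$. So by Weyl's law on $\Gamma$,
the sum for $t-iA$ minus the sum for $t+iA$ equals
\[
\sum_j\ell(\mu_j/t^2)=\frac{|\Gamma|\,t^{d-1}}{(2\pi)^{d-1}}\int_{\mathbb R^{d-1}}\ell(|\eta|^2)\,d\eta+o(t^{d-1})
=2\pi b\,t^{d-1}+o(t^{d-1}).
\]
Taking $R_A$ large enough gives part~(4).\qed

\appendix
\section{The boundary coefficient for $\kappa=1$}\label{s:constants}

Let $\kappa=1$ and $n>1$. For $0<\phi<\pi/2$ we have $\Theta(t)>2\phi$ exactly when
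$t<n^2\cos^2\phi+\sin^2\phi$. Integrating over the level sets of $\Theta$ gives
\[
c_1=\frac{\omega_{d-1}|\Gamma|}{(2\pi)^{d-1}}
\Big(\frac1\pi\int_0^{\pi/2}(n^2\cos^2\phi+\sin^2\phi)^{\frac{d-1}2}\,d\phi-\frac{n^{d-1}}4\Big).
\]
For $d=2$ the integral equals $n\,\mathrm E((n^2-1)/n^2)$, so $c_1=\tilde r(n)|\Gamma|/(4\pi)$, as in~\eqref{e:bds}.
Since $\mathrm E\ge1$ on $[0,1]$, we have $\tilde r(n)\ge(4/\pi-1)n>0$.

For $d=3$ the integral equals $\pi(n^2+1)/4$, so $c_1=|\Gamma|/(16\pi)$.
Thus in three dimensions the second term does not depend on the refractive index,
and the remainder in~\eqref{e:weyl} is again optimal.

\end{document}
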